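# Sparsity and Redundancy in Higher Codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how sparsely an arbitrary frame can represent functions on $\mathbb R^d$ that are singular along a $k$-dimensional manifold of codimension at least two. For singularities of Sobolev order $s$, the best possible decay of the coefficient tail is exactly $N^{-s/\mu}$, where $\mu=\min\{k,(d-1)/2\}$. It is attained by wavelets or by curvelets, and it is slower by a power of $N$ than adaptive approximation. In particular, no orthonormal basis and no frame improves on wavelets for curves in $\mathbb R^3$, not even for straight lines. We also determine how much redundancy is needed to do better. In the best unit norm frame of redundancy $R$, a stable approximation of the $\delta$-neighborhood of a $C^2$ manifold takes of the order of $\delta^{-\mu}R^{-1/\kappa}$ terms, where $\kappa=\max\{k,d-k-1\}$. This law holds until the adaptive optimum is reached. Hence low redundancy and optimal sparsity are incompatible in every codimension greater than one.

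## 1. Introduction

Geometric multiscale analysis grew out of a surprising fact about images with $C^2$ edges. Thresholding in one fixed frame approximates them as well, up to logarithms, as any reasonable adaptive method. The adaptive benchmark is due to Donoho [7]. It was reached by curvelets [3], by bandlimited shearlets [14], and by compactly supported shearlets [18], and there are analogous results for surfaces in three dimensions [17].

All these results concern hypersurfaces. Vessels, fibers, vortex filaments and line sources, however, are curves in space. Donoho [6] constructed tight frames of $k$-plane ridgelets for singularities of any dimension and raised the question whether they represent such objects efficiently. Beamlets [8, 9] are well adapted to curves, but they are highly redundant. The classical lower bounds for arbitrary systems come from embedded hypercubes [15, 7], and so they do not separate frames from adaptive dictionaries. Other lower bounds concern particular frames [19]. To our knowledge, it has not been decided whether a frame can reach the adaptive rate in higher codimension, or even improve on wavelets for space curves.

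### 1.1. Key Problem

Bodmann, Kutyniok and Zhuang [2] formulate the central design goal of the area as a list of four properties: (P1) orthonormality, (P2) compact support, (P3) a multiresolution structure, and (P4) optimally sparse approximation. Their Gabor shearlets relax (P1) to a redundancy arbitrarily close to one. The motivation in [2] is singularities on lower dimensional manifolds, while the model treated there is the planar edge. For manifolds of general dimension, this program leads to two questions.

* **(Q1)** What is the best approximation rate that an orthonormal basis, or any frame, can provide?
* **(Q2)** How much redundancy does optimal sparsity require?

We answer both for all dimensions and all codimensions greater than one.

### 1.2. What Changes in Higher Codimension?

At resolution $\delta$, a $C^2$ manifold of dimension $k$ consists of about $\delta^{-k/2}$ flat pieces. Pieces of hypersurfaces with different orientations occupy different directions in frequency, and so all of them fit into one frame. In higher codimension, each direction is normal to a $k(d-k-1)$-parameter family of tangent planes, and the corresponding pieces compete for the same frequencies.

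There are two evident ways around this. One can cut the manifold into $\delta^{-k}$ cubes, as wavelets do. One can also synthesize it from $\delta^{-(d-1)/2}$ pieces of hyperplanes, as curvelets do. We prove that nothing beats the better of the two. The reason is that the coefficients of one frame element against a family of manifolds form a Radon-type transform of that element. An $L^2\to L^q$ estimate for this transform limits the number of manifolds that the element can serve.

### 1.3. Our Contributions

Let $1\le k\le d-2$, $\mu=\min\{k,(d-1)/2\}$ and $\kappa=\max\{k,d-k-1\}$. The singularity model and its order $s$ are defined in Subsection 5.1.

* **(Q1)** The best rate of any frame is $N^{-s/\mu}$, with no logarithmic factor (Theorem 5.1). The lower bound already holds for quadrics, and for planes if $k\le(d-1)/2$. For $s<1$ an adaptive dictionary attains the faster rate $N^{-2s/k}$ (Proposition 5.2). Thus (P1) and (P4) are incompatible. On the other hand, if $k\le (d-1)/2$, then Daubechies wavelets satisfy (P1)–(P3) and are optimal among all frames.
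* **(Q2)** For $\delta$-neighborhoods of $C^2$ manifolds, the number $N$ of terms and the redundancy $R$ obey the sharp law
$$N\,R^{1/\kappa}\asymp\delta^{-\mu},\qquad 1\le R\le \delta^{-k(d-k-1)/2}$$
(Theorem 4.1). The adaptive count $N\asymp\delta^{-k/2}$ is reached exactly at the upper end of this range. For curves in $\mathbb R^3$ the law reads $NR\asymp\delta^{-1}$.

For Riesz bases, the lower bound in (Q1) concerns the best $N$-term error. For redundant frames it concerns the tail of the coefficients, which is the quantity estimated in the sparsity theorems cited above. The lower bound in (Q2) covers every $N$-term combination with bounded coefficients. We make no claim about the planar problem of [2], and we do not use the results of that paper.

Our analytic tools are classical: the $k$-plane inequality of Drury and Christ [10, 11, 4], and the $TT^*$ method for Strichartz estimates [23, 13, 16]. The analysis of curvelet coefficients follows the localization strategy of [3]. What is new is the use of these estimates to bound sparsity in arbitrary systems, together with the sharp exponents and the matching construction.

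### 1.4. Outline of the Paper

Section 2 collects notation and background. Section 3 shows how moment estimates for random test functions limit sparsity, and proves two such estimates. Section 4 establishes the law relating sparsity to redundancy. Section 5 determines the optimal approximation rate of frames.

## 2. Revisited: Frames, Curvelets, and the $k$-Plane Transform

Throughout, $1\le k\le d-2$ and $c=d-k$. We set
$$m=\min\{k,c-1\},\quad \kappa=\max\{k,c-1\},\quad n=k(c-1)=m\kappa,\quad \mu=\tfrac{k+m}2=\min\{k,\tfrac{d-1}2\}.$$
Note that $\mu>k/2$.

Points are written $x=(y,z)\in\mathbb R^k\times\mathbb R^c$ and frequencies $\xi=(\eta,\zeta)$. The coordinates of $\mathbb R^c$ are numbered $0,\dots,c-1$. We write $\zeta=(\zeta_0,\zeta')$, and $e_0$ is the first unit vector of $\mathbb R^c$. The Fourier transform is $\widehat u(\xi)=\int u(x)e^{-2\pi i x\cdot\xi}dx$, and $\widetilde u(y,\zeta)$ denotes the transform in $z$ alone. Unlabeled norms are $L^2$ norms. We fix a smoothness bound $A>0$. Constants implicit in $\lesssim$ never depend on the scale, on $N$ or $R$, or on the function being approximated.

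### 2.1. Frames and Redundancy

A countable family $\Phi=\{\varphi_i\}$ in $L^2(\mathbb R^d)$ has *Bessel bound* $R$ if $\sum_i|\langle u,\varphi_i\rangle|^2\le R\|u\|^2$ for all $u$. For a unit norm family, the least such $R$ is the *upper redundancy* of [1]. For a unit norm tight frame it is the frame constant, which is the notion of redundancy used in [2].

The *coefficient tail* of $f$ in a frame $\Phi$ is
$$E_N(f,\Phi)=\inf_{|S|\le N}\Big(\sum_{i\notin S}|\langle f,\varphi_i\rangle|^2\Big)^{1/2}.$$
It satisfies $E_{N+N'}(f+f',\Phi)\le E_N(f,\Phi)+E_{N'}(f',\Phi)$. Reconstruction from the $N$ largest coefficients with the canonical dual frame has error $\lesssim E_N(f,\Phi)$. The best $N$-term error in a Riesz basis is comparable to the tail in its dual basis.

### 2.2. Wavelets and Curvelets

By *wavelets* we mean a tensor product Daubechies orthonormal basis [5], starting at scale $j=0$. Its smoothness and its number of vanishing moments are taken sufficiently large in terms of $d$ and $s$.

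*Curvelets* are built on the second dyadic decomposition [20, 21, 3]; see also [22, Ch. IX]. For $j\ge1$ and $\lambda=2^j$, let $\nu$ run through a maximal $\lambda^{-1/2}$-separated subset of the unit sphere. Let $P_\nu$ be the orthogonal projection onto $\mathbb R\nu$, and put
$$D_\nu=\lambda P_\nu+\lambda^{1/2}(I-P_\nu).$$
There are real smooth windows $U_0$ and $U_{j,\nu}$ with $U_0^2+\sum_{j,\nu} U_{j,\nu}^2=1$ and the following properties.

* $U_0$ is supported in $\{|\xi|\le2\}$.
* $U_{j,\nu}$ is supported in $\{\lambda/2\le|\xi|\le2\lambda,\ |\xi/|\xi|-\nu|\le2\lambda^{-1/2}\}$.
* The functions $U_{j,\nu}\circ D_\nu$ are uniformly bounded in $C^\infty$.

Choose an orthogonal matrix $O_\nu$ with first column $\nu$, and define
$$\widehat\varphi_{j,\nu,l}(\xi)=\det(8D_\nu)^{-1/2}U_{j,\nu}(\xi)e^{-2\pi i x_{\nu,l}\cdot\xi},\qquad x_{\nu,l}=(8D_\nu)^{-1}O_\nu l,\quad l\in\mathbb Z^d.$$
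At level $j=0$ we use $U_0$, with identity matrices in place of $D_\nu$ and $O_\nu$. The normalized exponentials form an orthonormal basis on the box $D_\nu O_\nu[-4,4]^d$, which contains the support of the window. Hence this system is a Parseval frame.

### 2.3. The $k$-Plane Transform

For $a\in\mathbb R^c$ and $B\in\mathbb R^{c\times k}$, let
$$Xu(a,B)=\int_{\mathbb R^k}u(y,a+By)\,dy.$$

**Theorem 2.1** (Drury [10, 11], Christ [4]). *The $k$-plane transform maps $L^{(d+1)/(k+1)}(\mathbb R^d)$ boundedly into $L^{d+1}$ of the affine Grassmannian with its invariant measure. In particular,*
$$\|Xu\|_{L^{d+1}(\{|B|\le1\},\,da\,dB)}\lesssim\|u\|_{L^{(d+1)/(k+1)}}.$$

The second statement follows from the first because the invariant measure is comparable to $da\,dB$ on $\{|B|\le1\}$.

## 3. Random Test Functions

We first describe the idea informally for lines in $\mathbb R^3$. The inner product of a unit vector $u$ with a normalized tube of radius $\delta$ is about $\delta$ times a local average of $Xu$. By Theorem 2.1, its fourth moment over a random tube is $O(\delta^4)$. Only about $\delta^{-3}$ elements of a basis matter at this resolution. So the fourth powers of the coefficients of a typical tube sum to $O(\delta)$, and its energy is spread over at least $\delta^{-1}$ coefficients.

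### 3.1. From Moments to Sparsity

**Lemma 3.1.** *Let $q>2$ and $0<\delta\le1$. Let $(T,F)$ be a random pair of functions in $L^2(\mathbb R^d)$ which always satisfies*
$$\|T\|\le1,\qquad|\langle T,F\rangle|\ge1,\qquad\|F\|+\delta\|\nabla F\|+\||x|F\|\le C_0. \tag{3.1}$$
*Assume that*
$$\mathbb E|\langle u,F\rangle|^q\le\Lambda\,\delta^d\|u\|^q\qquad\text{for all }u\in L^2(\mathbb R^d).\tag{3.2}$$
*Let $\{\varphi_i\}$ have Bessel bound $R$ and $\|\varphi_i\|\le1$. Then, with probability at least $1/2$, every finite sum with $\|T-\sum_{i\in S}b_i\varphi_i\|\le 1/(4C_0)$ obeys*
$$\|b\|_2^q\,|S|^{q/2-1}R\,\Lambda\ge C^{-1},$$
*where $C$ depends only on $C_0$, $d$ and $q$.*

*Proof.* Consider the cubes of the grid $\varepsilon\delta\mathbb Z^d$ that meet the ball of radius $1/\varepsilon$ about the origin. Let $\Pi$ be the orthogonal projection onto the span of their indicator functions. By Poincaré's inequality,
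$$\|F-\Pi F\|\lesssim\varepsilon\delta\|\nabla F\|+\varepsilon\||x|F\|.$$
We fix $\varepsilon=\varepsilon(C_0,d)$ so that $\|F-\Pi F\|\le1/2$. Then $\operatorname{rank}\Pi\lesssim\delta^{-d}$ and $|\langle T,\Pi F\rangle|\ge1/2$.

Put $Z=\sum_i|\langle\Pi\varphi_i,F\rangle|^q$. By (3.2),
$$\mathbb EZ\le\Lambda\delta^d\sum_i\|\Pi\varphi_i\|^2\le\Lambda\delta^dR\operatorname{rank}\Pi\lesssim\Lambda R.$$
Hence $Z\lesssim\Lambda R$ with probability at least $1/2$. For any sum as in the statement, Hölder's inequality gives
$$\tfrac14\le\Big|\Big\langle\sum_{i\in S}b_i\varphi_i,\Pi F\Big\rangle\Big|\le\|b\|_2\,|S|^{1/2-1/q}Z^{1/q}.$$
The lemma follows. ∎

We next prove two moment estimates, using the notation
$$\Omega_0=[\tfrac14,1]\times[-1,1]^{c-1},\qquad\Omega=[0,1]^k\times\Omega_0.$$

### 3.2. Planes

**Proposition 3.2.** *For $v\in L^2(\Omega)$, let*
$$\mathcal Tv(a,B)=\int_\Omega v(y,\zeta)e^{2\pi i\zeta\cdot(a+By)}dy\,d\zeta.$$
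*Then $\|\mathcal Tv\|_{L^q(\mathbb R^c\times\mathbb R^{c\times k})}\lesssim\|v\|$ for every $q\ge2\kappa+2$.*

*Proof.* The bound for $q=\infty$ is trivial, so it suffices to treat $q=2\kappa+2$.

Suppose first that $k+1\le c$, so that $q=2c$. In this case we allow $\Omega$ to be any bounded set. Let $\Delta_\lambda$ be the Fourier multiplier $\chi(\zeta/\lambda)$, where $\chi\in C_c^\infty(\mathbb R^c)$ equals one on the $\zeta$-projection of $\Omega$.

The operator $X\Delta_\lambda$ has norm $O(\lambda^c)$ from $L^1$ to $L^\infty$. By Theorem 2.1, it has norm $O(1)$ from $L^{(d+1)/(k+1)}$ to $L^{d+1}(\{|B|\le1\})$. Interpolating with weight $(c-k-1)/(2c)$ on the first bound gives
$$\|X\Delta_\lambda u\|_{L^{2c}(\{|B|\le1\})}\lesssim\lambda^{(c-k-1)/2}\|u\|.$$
Take $u(y,z)=\lambda^{c/2}\int v(y,\zeta)e^{2\pi i\lambda\zeta\cdot z}d\zeta$. Then $\|u\|=\|v\|$, $\Delta_\lambda u=u$, and $Xu(a,B)=\lambda^{c/2}\mathcal Tv(\lambda a,\lambda B)$. After a change of variables the powers of $\lambda$ cancel, and we obtain
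$$\int_{|B|\le\lambda}|\mathcal Tv|^{2c}\,da\,dB\lesssim\|v\|^{2c}.$$
Now let $\lambda\to\infty$.

Suppose next that $k+1>c$. Let $M=(a,B)\in\mathbb R^{c\times(k+1)}$, and introduce the variables $\omega=\zeta'/\zeta_0\in\mathbb R^{c-1}$ and $\bar\zeta=\zeta_0(1,y)\in\mathbb R^{k+1}$. The phase becomes
$$\zeta\cdot M(1,y)=\bar\zeta\cdot M^T(1,\omega).$$
The map $(y,\zeta)\mapsto(\omega,\bar\zeta)$ sends $\Omega$ bijectively onto a bounded set, with Jacobian bounded above and below. Thus the first case applies, with $(k,c)$ replaced by $(c-1,k+1)$, and it yields the exponent $q=2k+2$. ∎

### 3.3. Quadrics

For $p=(a,\theta,t)\in\mathbb R^c\times\mathbb R^k\times\mathbb R^k$, define $h_p:\mathbb R^k\to\mathbb R^c$ by
$$h_p(y)=a+\Big(\theta\cdot y+\sum_{i=m+1}^kt_iy_i^2,\ \ t_1y_1,\ \dots,\ t_my_m,\ 0,\dots,0\Big).\tag{3.3}$$
If $k\le(d-1)/2$, then $m=k$ and $h_p$ is affine.

**Proposition 3.3.** *For $\lambda\ge1$ and $v\in L^2(\Omega)$,*
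$$\int_{|t|_\infty\le1}\Big|\int_\Omega v(y,\zeta)e^{2\pi i\lambda\zeta\cdot h_p(y)}dy\,d\zeta\Big|^4dp\lesssim\lambda^{-d-\mu}\|v\|^4.$$

*Proof.* Let $\chi(y,\zeta)$ be a product of real smooth bump functions of one variable, equal to one on $\Omega$ and compactly supported in $\{\zeta_0>0\}$. Define
$$\mathcal U_tv(a,\theta)=\int\chi\,v\,e^{2\pi i\lambda\zeta\cdot h_{(a,\theta,t)}(y)}dy\,d\zeta.$$
In the variables $(\zeta,\zeta_0y)$, this is a Fourier transform evaluated at $-\lambda(a,\theta)$. Hence
$$\|\mathcal U_t\mathcal U_{t'}^*\|_{2\to2}\lesssim\lambda^{-d}.$$

The kernel of $\mathcal U_t\mathcal U_{t'}^*$ is $\int\chi^2e^{2\pi i\lambda\zeta\cdot h_{p-p'}(y)}dy\,d\zeta$. For fixed $\zeta_0$ this integral factorizes.

* For $i\le m$, integration in $\zeta_i$ gives a Schwartz function of $\lambda(t_i-t_i')y_i+\text{const}$. Integration in $y_i$ then gives $O((\lambda|t_i-t_i'|)^{-1})$.
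* For $i>m$, van der Corput's lemma bounds the integral in $y_i$ by $O((\lambda|t_i-t_i'|)^{-1/2})$.

The remaining factors are bounded. Since $m+(k-m)/2=\mu$ and $|t_i-t_i'|\le2$, we obtain
$$\|\mathcal U_t\mathcal U_{t'}^*\|_{1\to\infty}\lesssim\lambda^{-\mu}\prod_{i=1}^k|t_i-t_i'|^{-1}.$$
By the Riesz–Thorin theorem,
$$\|\mathcal U_t\mathcal U_{t'}^*\|_{4/3\to4}\lesssim\lambda^{-(d+\mu)/2}\prod_{i=1}^k|t_i-t_i'|^{-1/2}.$$

Convolution with $\prod_i|t_i|^{-1/2}$ maps $L^{4/3}(\mathbb R^k)$ to $L^4(\mathbb R^k)$. This follows from the one-dimensional Hardy–Littlewood–Sobolev inequality in each variable, together with Minkowski's inequality. Therefore the operator $\mathcal Uv(a,\theta,t)=\mathcal U_tv(a,\theta)$, restricted to $|t|_\infty\le1$, satisfies
$$\|\mathcal U\|_{2\to4}^2=\|\mathcal U\mathcal U^*\|_{4/3\to4}\lesssim\lambda^{-(d+\mu)/2}.$$
The proposition is proved. ∎

## 4. Sparsity versus Redundancy

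We begin with a model at a single scale, for which every level of redundancy can be treated.

### 4.1. Main Result

For $h:\mathbb R^k\to\mathbb R^c$ with $\|h\|_{C^2}\le A$, let $T_{h,\delta}$ be the $L^2$-normalized indicator function of the tube
$$\{(y,z):\ y\in[0,1]^k,\ |z-h(y)|\le\delta\}.$$
Fix an accuracy $\varepsilon>0$ and a stability constant $K\ge2$. We say that a unit norm family $\{\varphi_i\}$ *resolves scale $\delta$ with $N$ terms* if for every such $h$ there is a sum with
$$\Big\|T_{h,\delta}-\sum_{i\in S}b_i\varphi_i\Big\|\le\varepsilon,\qquad|S|\le N,\qquad\|b\|_2\le K.$$
The coefficients may depend on $h$ in any way. The bound on $\|b\|_2$ holds automatically for every selection of terms from the canonical expansion in a unit norm tight frame.

**Theorem 4.1.** *There is $\varepsilon_0=\varepsilon_0(d,A)>0$ such that the following holds for each fixed $0<\varepsilon\le\varepsilon_0$ and $K\ge2$, and for all sufficiently small $\delta$.*

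*(i) If a unit norm family of upper redundancy $R$ resolves scale $\delta$ with $N$ terms, then for each fixed $\beta\ge\kappa$,*
$$N\gtrsim\delta^{-k/2}\big(\delta^{-n/2}/R\big)^{1/\beta}.$$
*In particular, taking $\beta=\kappa$, we have $N\gtrsim\delta^{-\mu}R^{-1/\kappa}$.*

*(ii) For every $1\le R\le\delta^{-n/2}$, there is a unit norm frame of upper redundancy $O(R)$ which resolves scale $\delta$ with $O(\delta^{-\mu}R^{-1/\kappa})$ terms.*

Taking $\beta$ large in (i) shows that no redundancy polynomial in $1/\delta$ improves the exponent $k/2$. So $\delta^{-k/2}$ is the optimal count, and the theorem gives its exact price.

**Corollary 4.2.** *To resolve scale $\delta$ with $O(\delta^{-k/2})$ terms, an upper redundancy of order $\delta^{-k(d-k-1)/2}$ is necessary and sufficient.*

### 4.2. Analysis of Arbitrary Systems

*Proof of Theorem 4.1(i).* Tile $[0,1]^k$ by cubes $Q=y_Q+[0,\rho]^k$, where $\rho^{-1}=\lfloor\delta^{-1/2}/C_1\rfloor$ and $C_1$ is large. Choose real $\chi,\chi_1\in C_c^\infty((0,1)^k)$ with $\int\chi=1$ and $\chi_1=1$ on the support of $\chi$.

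Let $\ell(y)=a+By$, where $(a,B)$ is uniformly distributed in a small fixed cube about the origin. Let $\epsilon_Q=\pm1$ be independent random signs, and put
$$h(y)=\ell(y)+\delta e_0\sum_Q\epsilon_Q\,\chi_1\big((y-y_Q)/\rho\big).$$
We cut $h$ off smoothly outside $[0,1]^k$. Since $\delta/\rho^2\le C_1^{-2}$, we have $\|h\|_{C^2}\le A$ if $C_1$ is large and the cube is small. Set $T=T_{h,\delta}$.

Let $V$ be the volume of the unit ball in $\mathbb R^c$. There is a function $\psi$ with $\widehat\psi\in C_c^\infty(\operatorname{int}\Omega_0)$ and
$$\int_{|z\mp e_0|\le1}\overline{\psi(z)}\,dz=\pm V^{1/2}.$$
Indeed, the indicators of these two balls have linearly independent entire Fourier transforms. So the two functionals are linearly independent on the space of such $\psi$. Define
$$F=\sum_Q\epsilon_QF_Q,\qquad F_Q(y,z)=\delta^{-c/2}\chi\big((y-y_Q)/\rho\big)\,\psi\big((z-\ell(y))/\delta\big).$$
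Then $\langle T,F\rangle=\sum_Q\rho^k=1$, and (3.1) holds with $C_0=C_0(d,A)$. We put $\varepsilon_0=1/(4C_0)$.

It remains to verify (3.2) for $q=2\beta+2$. By Plancherel's identity in $z$ and a rescaling,
$$\langle u,F_Q\rangle=\rho^{k/2}\,\mathcal Tv_Q\big(\ell(y_Q)/\delta,\ \rho B/\delta\big),$$
where
$$v_Q(y,\zeta)=\rho^{k/2}\delta^{-c/2}\,\widetilde u(y_Q+\rho y,\zeta/\delta)\,\chi(y)\overline{\widehat\psi(\zeta)}.$$
We have $\|v_Q\|\lesssim\|u\|_{L^2(Q\times\mathbb R^c)}$. The map $(a,B)\mapsto(\ell(y_Q)/\delta,\rho B/\delta)$ has Jacobian $\delta^{-c}(\rho/\delta)^{ck}$. Thus Proposition 3.2 gives
$$\mathbb E|\langle u,F_Q\rangle|^q\lesssim\rho^{kq/2}\delta^c(\delta/\rho)^{ck}\|v_Q\|^q=\delta^d\rho^{k\beta}(\delta/\rho)^n\|v_Q\|^q.$$

We now apply Khintchine's inequality in the signs, and then Minkowski's inequality in $L^{q/2}$:
$$\big(\mathbb E|\langle u,F\rangle|^q\big)^{2/q}\lesssim\sum_Q\big(\mathbb E|\langle u,F_Q\rangle|^q\big)^{2/q}\lesssim\big(\delta^d\rho^{k\beta}(\delta/\rho)^n\big)^{2/q}\|u\|^2.$$
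So (3.2) holds with $\Lambda\asymp\delta^{(k\beta+n)/2}$. Lemma 3.1 yields $K^qN^\beta R\,\delta^{(k\beta+n)/2}\gtrsim1$, which is the claim. ∎

### 4.3. Construction of Optimal Frames

*Proof of Theorem 4.1(ii).* We work in the unitary representation $u\mapsto\delta^{-c/2}\widetilde u(y,\zeta/\delta)$. There $T_{h,\delta}$ becomes
$$w(\zeta)e^{-2\pi i\zeta\cdot h(y)/\delta}\qquad\text{on }[0,1]^k\times\mathbb R^c,$$
where $w$ is a fixed continuous function of norm one. We may assume $\varepsilon\le1$. Write $\zeta=\zeta_0(1,\omega)$ and $h=(h_0,h')$. Choose an integer $\Gamma\ge2$ such that $w$ has norm at most $\varepsilon/2$ outside the set
$$\mathcal Z=\{\Gamma^{-1}\le|\zeta_0|\le\Gamma,\ |\omega|_\infty\le\Gamma\}.$$
Let $\gamma>0$ be small, depending only on $\varepsilon$, $d$ and $A$, with $1/\gamma\in2\Gamma\mathbb N$. Let $J\ge\delta^{-1/2}$ and $W\ge1$ be integers, to be chosen at the end.

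*The system.* Partition $[0,1]^k\times\mathcal Z$ into cells. In each cell, $y$ lies in a cube of side $\gamma/J$, $\zeta_0$ lies in an interval of length $\gamma$, and $\omega$ lies in a cube of side $\gamma/W$. There are $O(J^kW^{c-1})$ cells, each of volume $\asymp J^{-k}W^{-(c-1)}$.

In a given cell, let $y_*$ and $\omega_*$ be the centers of the two cubes, and put $\bar y=y-y_*$ and $\bar\omega=\omega-\omega_*$. The atoms of the cell are its normalized indicator function multiplied by
$$\exp\big(-2\pi i\zeta_0[a_0+\theta\cdot\bar y+\bar\omega\cdot(a'+t\bar y)]\big),$$
where
$$a_0\in\gamma\mathbb Z,\quad\theta\in J\mathbb Z^k,\quad a'\in W\mathbb Z^{c-1},\quad t\in JW\mathbb Z^{(c-1)\times k},\quad|t|_\infty\le A/\delta+JW.$$

*Approximation.* On a cell,
$$\zeta\cdot h/\delta=\zeta_0\big[(h_0+\omega_*\cdot h')+\bar\omega\cdot h'\big]/\delta.$$
Replace $h$ by its first order Taylor polynomial at $y_*$. Since $J^2\delta\ge1$, this changes the phase by $O(\gamma^2)$. Next, round the coefficients to the four lattices above. This changes the phase by $O(\gamma)$. The constants here depend on $\Gamma$, $A$ and $d$, but not on $\gamma$.

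Moreover, $w$ is uniformly continuous on $\mathcal Z$, and the cells have diameter $O(\gamma)$. Hence, for small $\gamma$, one atom per cell approximates $T_{h,\delta}$ with total error at most $\varepsilon$. The chosen atoms have disjoint supports, so $\|b\|_2\le1+\varepsilon\le K$.

*Redundancy.* Fix a cell and a matrix $t$, and pass to the coordinates $(\zeta_0,\zeta_0\bar y,\zeta_0\bar\omega)$. The Jacobian is $|\zeta_0|^k\asymp1$. The image of the cell lies in a box with sides $1/\gamma$, $1/J$ and $1/W$ in the three groups of variables, and this box has volume comparable to that of the cell.

Up to one common unimodular factor, the atoms are the exponentials of the Fourier basis of this box, restricted to the cell. They therefore have Bessel bound $O(1)$. Different cells are disjoint. Counting the matrices $t$, we find that the whole system has upper redundancy
$$O\big((1+(\delta JW)^{-1})^n\big).$$
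Adjoining an orthonormal basis makes it a frame and adds one to this bound.

*Choice of parameters.* If $k\le c-1$, take $J=\lceil\delta^{-1}R^{-1/n}\rceil$ and $W=1$. If $k>c-1$, take $J=\lceil\delta^{-1/2}\rceil$ and $W=\lceil\delta^{-1/2}R^{-1/n}\rceil$. Since $R\le\delta^{-n/2}$, in both cases we have
$$J\ge\delta^{-1/2},\qquad(\delta JW)^{-n}\le R,\qquad J^kW^{c-1}\lesssim\delta^{-\mu}R^{-1/\kappa}.$$
This finishes the proof. ∎

## 5. Optimal Sparse Approximations

We now turn to singularities that are present at all scales. We first state the main result and reduce its upper bounds to estimates at a single level. The lower bound and these estimates are proved in the subsections that follow.

### 5.1. Main Result

For bounded measurable $h:\mathbb R^k\to\mathbb R^c$ and $g:\mathbb R^k\to\mathbb C$, with $g$ supported in $[0,1]^k$, define a measure $\sigma_{h,g}$ on the graph of $h$ by
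$$\int\phi\,d\sigma_{h,g}=\int\phi(y,h(y))g(y)\,dy.$$
For $s>0$, put $\tau=s+c/2$ and
$$f_{h,g}=(I-\Delta)^{-\tau/2}\sigma_{h,g},\qquad\text{that is,}\qquad\widehat f_{h,g}=G\,\widehat\sigma_{h,g},\quad G(\xi)=(1+4\pi^2|\xi|^2)^{-\tau/2}.$$
By Plancherel's identity in $y$,
$$\int|\widehat\sigma_{h,g}(\eta,\zeta)|^2d\eta=\|g\|^2\qquad\text{for every }\zeta.\tag{5.1}$$
Thus $f_{h,g}\in L^2(\mathbb R^d)$, and its part at frequencies $|\xi|\asymp\lambda$ has norm $O(\lambda^{-s})$. The function is smooth away from the graph.

For an integer $r\ge2$, the class $\mathcal E^{r,s}_k(A)$ consists of the functions $f_{h,g}$ with $\|h\|_{C^r},\|g\|_{C^r}\le A$, and of their images under permutations of the coordinates. By a partition of unity, the potential of a $C^r$ density on any compact $C^r$ submanifold is a finite sum of translates of such functions, for a suitable $A$.

The gradient of an indicator function is a measure on its edge, so the cartoon model corresponds to $c=1$ and $s=1/2$. The potential of a line source in $\mathbb R^3$ corresponds to $k=1$ and $s=1$.

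**Theorem 5.1.** *Let $1\le k\le d-2$, $r\ge2$ and $s>0$, and write $\mathcal E=\mathcal E_k^{r,s}(A)$.*

*(i) Every frame $\Phi$ of $L^2(\mathbb R^d)$ satisfies*
$$\sup_{f\in\mathcal E}E_N(f,\Phi)\gtrsim N^{-s/\mu},\qquad N\ge1,$$
*with a constant that depends on $\Phi$ only through its frame bounds. This holds already for one fixed smooth $g$ and the polynomials (3.3). Among these functions there is a single $f$ with $\limsup_{N\to\infty}N^{s/\mu}E_N(f,\Phi)>0$.*

*(ii) Wavelets satisfy $\sup_{f\in\mathcal E}E_N(f,\Phi)\lesssim N^{-s/k}$.*

*(iii) If $s<r/2$, curvelets satisfy $\sup_{f\in\mathcal E}E_N(f,\Phi)\lesssim N^{-2s/(d-1)}$.*

*Consequently, for $s<r/2$, the best rate among all frames is exactly $N^{-s/\mu}$.*

Adaptive approximation is strictly faster. The dictionary below consists of potentials of flat pieces, in the spirit of beamlets [8], and it obeys the polynomial depth search constraint of [7].

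**Proposition 5.2.** *Let $0<s<1$. There is a sequence of functions such that every $f\in\mathcal E_k^{2,s}(A)$ is approximated with error $O(N^{-2s/k})$ by $N$ terms chosen among its first $N^{O(1)}$ elements.*

*Proof.* Suppose that $\|h-\bar h\|_\infty+\|g-\bar g\|_\infty\le\varepsilon\le1$ and $\|g\|_\infty\le A$. Since $G(\xi)\lesssim(1+|\zeta|)^{-\tau}$, Plancherel's identity in $y$ gives
$$\|f_{h,g}-f_{\bar h,\bar g}\|^2\lesssim\int(1+|\zeta|)^{-2s-c}\min\{1,\varepsilon(1+|\zeta|)\}^2d\zeta\lesssim\varepsilon^{2s}.$$

Tile $[0,1]^k$ by dyadic cubes $Q$ of side $2^{-j}$. On each cube, replace $g$ and $h$ by their first order Taylor polynomials, and round the coefficients of the latter to $4^{-j}\mathbb Z$. Then $\varepsilon\lesssim4^{-j}$. The approximant is a combination of $(k+1)2^{jk}$ functions $f_{\ell,\,\pi\mathbf 1_Q}$, where $\ell$ is a rounded affine map and $\pi\in\{1,y_1,\dots,y_k\}$. There are $2^{O(j)}$ such functions at level $j$, including coordinate permutations, and we list them level by level. ∎

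Since $\mu>k/2$, Theorem 5.1(i) and Proposition 5.2 show that no Riesz basis, and in particular no orthonormal basis, is optimally sparse in codimension two or more.

The upper bounds in Theorem 5.1 rest on the next two propositions. In both, $a_j$ denotes the sequence of coefficients of $f\in\mathcal E$ at level $j$, and $1/p=\alpha+1/2$.

**Proposition 5.3.** *Let $\alpha\ge1/2$. Wavelets of sufficiently high order satisfy*
$$\|a_j\|_2\lesssim2^{-js}\qquad\text{and}\qquad\|a_j\|_p\lesssim2^{-js+j\alpha k}.$$

**Proposition 5.4.** *Let $0<\alpha<r/(k+1)$. Curvelets satisfy*
$$\|a_j\|_2\lesssim2^{-js}\qquad\text{and}\qquad\|a_j\|_p\lesssim2^{-js+j\alpha(d-1)/2}.$$

*Proof of Theorem 5.1(ii) and (iii).* Let $\gamma=k$ for wavelets and $\gamma=(d-1)/2$ for curvelets. Choose an admissible $\alpha>s/\gamma$. For curvelets this is possible because
$$\frac{2s}{d-1}<\frac r{d-1}\le\frac r{k+1}.$$
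Choose $\varepsilon>0$ with $\alpha\varepsilon<\alpha\gamma-s$.

Given $J\ge0$, keep the $N_j=\lfloor2^{\gamma J-\varepsilon(J-j)}\rfloor$ largest entries of $a_j$ for each $j\le J$. These are $O(2^{\gamma J})$ entries in total. By Stechkin's inequality, the remaining entries of $a_j$ have $\ell^2$ norm at most
$$(N_j+1)^{-\alpha}\|a_j\|_p\lesssim2^{-sJ}\,2^{-(\alpha\gamma-s-\alpha\varepsilon)(J-j)}.$$
The levels $j>J$ contribute $O(2^{-sJ})$. Summing over $j$ gives $E_N(f,\Phi)\lesssim N^{-s/\gamma}$. ∎

### 5.2. Analysis of Arbitrary Frames

*Proof of Theorem 5.1(i).* Fix a nonzero real $g\in C_c^\infty((0,1)^k)$ with $\|g\|_{C^r}\le A$. For a parameter $p$ as in (3.3), write $f_p=f_{h_p,g}$ and $\sigma_p=\sigma_{h_p,g}$. Only the values of $h_p$ on $[0,1]^k$ matter. So there is a cube $P$, centered at the origin, such that $f_p\in\mathcal E$ and $|t|_\infty\le1$ for all $p\in2P$.

Let $p$ be uniformly distributed in $P$. Fix an integer $L>s$, put $e=(e_0,0,0)$, and let $\delta$ be so small that $P+L\delta e\subset2P$.

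*The target.* We remove the low frequencies by a finite difference within the class:
$$T=C_1^{-1}\delta^{-s}\sum_{i=0}^L(-1)^{L-i}\binom Li f_{p+i\delta e}.$$
With $D(\zeta)=(e^{-2\pi i\zeta_0}-1)^L$, we have $\widehat T=C_1^{-1}\delta^{-s}D(\delta\zeta)G\widehat\sigma_p$. By (5.1),
$$\|T\|^2\lesssim C_1^{-2}\delta^{-2s}\int\min\{1,\delta|\zeta|\}^{2L}(1+|\zeta|)^{-2s-c}d\zeta\lesssim C_1^{-2}.$$
We fix $C_1$ so that $\|T\|\le1$.

*The test function.* Let $\chi\ge0$ be a nonzero smooth function supported in the interior of $\Omega_0$, and define $\psi$ by $\widehat\psi=D\chi$. Put
$$F(y,z)=C_2\,\delta^{-c/2}g(y)\,\psi\big((z-h_p(y))/\delta\big),\qquad\text{so that}\qquad\widehat F=C_2\delta^{c/2}\widehat\psi(\delta\zeta)\widehat\sigma_p.$$
Then
$$\langle T,F\rangle=\frac{C_2}{C_1}\,\delta^{c/2-s}\int|D(\delta\zeta)|^2\chi(\delta\zeta)\,G(\xi)\,|\widehat\sigma_p(\xi)|^2d\xi.$$
For $\delta\zeta\in\Omega_0$, the function $g\,e^{-2\pi i\zeta\cdot h_p}$ has $H^1$ norm $O(1/\delta)$. So at least half of the integral in (5.1) comes from $|\eta|\lesssim1/\delta$, where $G\gtrsim\delta^\tau$. It follows that
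$$\langle T,F\rangle\gtrsim C_2\,\delta^{c/2-s+\tau-c}=C_2.$$
Thus (3.1) holds for a suitable fixed $C_2$.

Moreover,
$$\langle u,F\rangle=\int_\Omega v\,e^{2\pi i\zeta\cdot h_p(y)/\delta}dy\,d\zeta,\qquad v=C_2\delta^{-c/2}\widetilde u(y,\zeta/\delta)\,g(y)\overline{\widehat\psi(\zeta)},$$
and $\|v\|\lesssim\|u\|$. By Proposition 3.3, (3.2) holds with $q=4$ and $\Lambda\asymp\delta^\mu$.

*Conclusion.* Let $\{\varphi_i^\circ\}$ be the canonical dual frame of $\Phi$, so that $T=\sum_i\langle T,\varphi_i\rangle\varphi_i^\circ$. These coefficients have $\ell^2$ norm $O(1)$, and keeping the $M$ largest of them leaves an error $\lesssim E_M(T,\Phi)$.

Apply Lemma 3.1 to the dual frame, multiplied by a constant so that its elements have norm at most one. We obtain $c_1>0$ such that, for $M\le c_1\delta^{-\mu}$, we have $E_M(T,\Phi)\ge c_1$ with probability at least $1/2$.

For large $N$, define $\delta$ by $(L+1)N=c_1\delta^{-\mu}$. By subadditivity of the tail, there is $c_2>0$ such that
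$$\max_{0\le i\le L}E_N(f_{p+i\delta e},\Phi)\ge c_2N^{-s/\mu}$$
with probability at least $1/2$. This proves the lower bound for large $N$, and hence for all $N$ by monotonicity.

It also shows that, for all large $N$, the set
$$\{p\in2P:\ E_N(f_p,\Phi)\ge c_2N^{-s/\mu}\}$$
has measure at least $|P|/(2L+2)$. Since $2P$ has finite measure, some $p$ belongs to infinitely many of these sets. ∎

**Remark 5.5.** The proof uses only three properties of $G$: the bound $|G|\lesssim(1+|\zeta|)^{-\tau}$, nonnegativity for $\delta\zeta\in\Omega_0$, and the lower bound $G\gtrsim\delta^\tau$ when also $|\eta|\lesssim1/\delta$. It therefore applies as well to the power singularities $g(y)\varrho(z-h_p(y))$, where $0<s<c/2$ and $\varrho(z)$ is $|z|^{s-c/2}$ times a smooth radial cutoff equal to one near the origin.

### 5.3. Analysis of the Wavelet Coefficients

Here and in the next subsection, the argument is unaffected by a permutation of the coordinates. We may thus assume that $f=f_{h,g}$.

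*Proof of Proposition 5.3.* Let $\lambda=2^j$, and let $\psi$ be one of the generating wavelets. The corresponding coefficients are
$$a_{j,l}=\lambda^{d/2-\tau}\int\overline{\Psi_j(\lambda x-l)}\,d\sigma_{h,g}(x),\qquad\widehat\Psi_j=(\lambda^{-2}+4\pi^2|\xi|^2)^{-\tau/2}\widehat\psi.$$
Fix an integer $L>d/p$. If $\psi$ has enough vanishing moments and enough smoothness, the derivatives of $\widehat\Psi_j$ up to order $L$ are integrable, uniformly in $j$. Hence $|\Psi_j(x)|\lesssim(1+|x|)^{-L}$. The same bound holds for the scaling function at $j=0$.

Split $[0,1]^k$ into $\lambda^k$ cubes $Q$ of side $1/\lambda$ with centers $y_Q$, and let $x_Q=(y_Q,h(y_Q))$. Since $h$ is Lipschitz and $d/2-\tau-k=-s-k/2$,
$$|a_{j,l}|\lesssim\lambda^{-s-k/2}\sum_Q(1+|\lambda x_Q-l|)^{-L}.$$
The points $\lambda x_Q$ are $1$-separated, so $\|a_j\|_\infty\lesssim\lambda^{-s-k/2}$. Since $p\le1$, we also get
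$$\|a_j\|_p\lesssim\lambda^{-s-k/2+k/p}=\lambda^{-s+\alpha k}.$$
Finally, $\|a_j\|_2^2\le\|a_j\|_\infty^{2-p}\|a_j\|_p^p\lesssim\lambda^{-2s}$. ∎

### 5.4. Analysis of the Curvelet Coefficients

*Proof of Proposition 5.4.* The $\ell^2$ bound follows from (5.1). At level $j=0$ the coefficients decay rapidly in $l$. So let $j\ge1$ and $\lambda=2^j$.

*Step 1: Localization.* Use a smooth partition of unity at scale $\lambda^{-1/2}$ to write $g=\sum_Qg_Q$. There are $O(\lambda^{k/2})$ nonzero terms, and $g_Q$ is supported within $O(\lambda^{-1/2})$ of a point $y_Q\in\lambda^{-1/2}\mathbb Z^k$. Put
$$x_Q=(y_Q,h(y_Q)),\qquad a^Q_{\nu,l}=\langle f_{h,g_Q},\varphi_{j,\nu,l}\rangle.$$
Fix $Q$, and let $B=Dh(y_Q)$. For $y=y_Q+\lambda^{-1/2}v$, we can write
$$Y(v):=(y,h(y))-x_Q=\big(\lambda^{-1/2}v,\ \lambda^{-1/2}Bv+\lambda^{-1}H(v)\big).$$
The function $\gamma(v)=g_Q(y)$ is supported in a fixed ball, on which $\gamma$ and $H$ are uniformly bounded in $C^r$.

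For $\xi=(\eta,\zeta)$, put $\xi^\flat=\eta+B^T\zeta$. Then
$$\xi\cdot Y(v)=\lambda^{-1/2}\xi^\flat\cdot v+\lambda^{-1}\zeta\cdot H(v).$$
For a monomial $\pi$ in $d$ variables, define
$$S_\pi(\xi)=\int\pi(v,H(v))\,\gamma(v)\,e^{-2\pi i\xi\cdot Y(v)}dv.$$
For $|\zeta|\le2\lambda$, the function $\pi(v,H)\,\gamma\,e^{-2\pi i\zeta\cdot H/\lambda}$ is bounded in the Sobolev space of order $r$. Plancherel's identity in $\eta$, followed by integration in $\zeta$, gives
$$\int_{|\xi|\le2\lambda}(1+\lambda^{-1/2}|\xi^\flat|)^{2r}|S_\pi(\xi)|^2d\xi\lesssim\lambda^{c+k/2}.\tag{5.2}$$

*Step 2: A weighted $\ell^2$ bound.* Set
$$K_\nu=1+\lambda^{1/2}|\nu^\flat|,\qquad M_\nu=\lambda K_\nu^{-1}P_\nu+\lambda^{1/2}(I-P_\nu),\qquad\omega_{\nu,l}=1+|M_\nu(x_{\nu,l}-x_Q)|.$$
With $V_\nu=\lambda^\tau G\,U_{j,\nu}$, we have
$$a^Q_{\nu,l}=\lambda^{-\tau-k/2}\det(8D_\nu)^{-1/2}\int V_\nu S_1\,e^{2\pi i(x_{\nu,l}-x_Q)\cdot\xi}d\xi.$$
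All derivatives $(M_\nu\nabla)^\beta V_\nu$ are uniformly bounded. This holds because $V_\nu\circ D_\nu$ is bounded in $C^\infty$ and $K_\nu\ge1$.

By the formula for $\xi\cdot Y(v)$ with $\xi=\nu$, the components of $M_\nu Y(v)$ are linear forms in $(v,H(v))$ with uniformly bounded coefficients. Therefore
$$|(M_\nu\nabla)^\beta(V_\nu S_1)|\lesssim\mathbf 1_{\operatorname{supp}U_{j,\nu}}\sum_{\deg\pi\le|\beta|}|S_\pi|.$$
Integration by parts and Parseval's identity for Fourier series now give, for each fixed integer $L$,
$$\sum_l\omega_{\nu,l}^{2L}|a^Q_{\nu,l}|^2\lesssim\lambda^{-2\tau-k}\sum_{\deg\pi\le L}\int_{\operatorname{supp}U_{j,\nu}}|S_\pi|^2.$$
On the support of $U_{j,\nu}$ we have $K_\nu\lesssim1+\lambda^{-1/2}|\xi^\flat|$, and these supports have bounded overlap. By (5.2),
$$\sum_{\nu,l}K_\nu^{2r}\omega_{\nu,l}^{2L}|a^Q_{\nu,l}|^2\lesssim\lambda^{-2s-k/2}.\tag{5.3}$$

*Step 3: Counting.* The points $M_\nu x_{\nu,l}$ form a rectangular lattice with spacing $1/(8K_\nu)$ in one direction and $1/8$ in the others. Hence $\sum_l\omega_{\nu,l}^{-d-1}\lesssim K_\nu$.

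If $K_\nu\le K$, then $\nu$ lies within $K\lambda^{-1/2}$ of the $c$-dimensional subspace $\{\xi^\flat=0\}$. By a volume comparison on the sphere, there are $O(K^k\lambda^{(c-1)/2})$ such directions.

Choose $L$ with $(L-k-1)/\alpha\ge d+1$. Since $r/\alpha>k+1$, summation over dyadic $K$ gives
$$\sum_{\nu,l}\big(K_\nu^{-r}\omega_{\nu,l}^{k+1-L}\big)^{1/\alpha}\lesssim\sum_\nu K_\nu^{1-r/\alpha}\lesssim\lambda^{(c-1)/2}.$$
Combining this with (5.3) by Hölder's inequality, we obtain
$$\big\|(\omega_{\nu,l}^{k+1}a^Q_{\nu,l})_{\nu,l}\big\|_p\lesssim\lambda^{-s-k/4+\alpha(c-1)/2}.\tag{5.4}$$

*Step 4: Summation over $Q$.* We now write $\omega^Q_{\nu,l}$ to indicate the dependence on $Q$. Since $K_\nu\lesssim\lambda^{1/2}$, we have
$$\omega^Q_{\nu,l}\gtrsim1+\lambda^{1/2}|x_{\nu,l}-x_Q|.$$
The points $y_Q$ are $\lambda^{-1/2}$-separated in $\mathbb R^k$. Thus $\sum_Q(\omega^Q_{\nu,l})^{-k-1}\lesssim1$, and
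$$\Big|\sum_Qa^Q_{\nu,l}\Big|^p\lesssim\max_Q\big|(\omega^Q_{\nu,l})^{k+1}a^Q_{\nu,l}\big|^p\le\sum_Q\big|(\omega^Q_{\nu,l})^{k+1}a^Q_{\nu,l}\big|^p.$$
Summing (5.4) over the $O(\lambda^{k/2})$ pieces yields
$$\|a_j\|_p\lesssim\lambda^{k/(2p)-s-k/4+\alpha(c-1)/2}=\lambda^{-s+\alpha(d-1)/2}.$$
This proves the proposition and completes the proof of Theorem 5.1. ∎
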